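\documentclass[11pt,final]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\C{\mathbb C}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\ul{\underline}
\newcommand\ol{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\newcommand\step[1]{\medskip\noindent\textsc{Step #1.}}

\begin{document}
\title[Sharp stability for pairs of ray transformations]{Sharp Stability of Wigner's Theorem for Pairs of Ray Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We describe the pairs of ray transformations which preserve transition probabilities up to a small error $\eps$. Their phases can be chosen so that the inner product, or its conjugate, is preserved up to $C\eps$ in every dimension. In dimension $n$ the pair is within $n^{C\eps}-1$ of an exact solution, no bijectivity is needed, and the bound is optimal up to the absolute constant $C$. We deduce a stable Wigner theorem for indefinite inner products, and show that the stability modulus of the classical theorem has the exact order $\min\{1,\eps\log n\}$.
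\end{abstract}
\maketitle

\noindent
By Wigner's theorem, a bijection of the rays of a Hilbert space which leaves the transition probabilities unchanged comes from a unitary or an antiunitary operator. Moln\'ar \cite{M1} extended this to pairs. He showed that in dimension at least 3, two bijective ray transformations with $T\ul x\cdot S\ul y=\ul x\cdot\ul y$ come from operators $U$ and ${U^*}^{-1}$, and he deduced a Wigner theorem for indefinite inner products which need not be Hermitian. Later he treated Banach spaces, non-bijective maps of the rank-one idempotent matrices, and bijective pairs which only preserve orthogonality \cite{M2,M3}.

These results assume exact identities. When the probabilities are preserved up to an error $\eps$, the size of the possible deviation has been undetermined even for $T=S$. Stability in each fixed dimension $n$ is known, see \cite{IT} and the discussion in \cite{CW}. Cuesta and Wolf \cite{CW} approximated such a map of the pure states by a linear map on matrices to within $4n\sqrt\eps$, showed that a logarithmic dependence on $n$ is unavoidable, and asked for the true dependence. Cuesta \cite{Cu} lowered the upper bound to $(\log n)^{O(\log\log n)}\sqrt{n\eps}$. Related stability problems are studied in \cite{CLW} for two functions and the equation without moduli, and in \cite{Lo} for mixed states.

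We prove a stable form of Moln\'ar's theorem with the optimal dependence on both $\eps$ and $n$. It needs no bijectivity in finite dimension, and only one surjective map in general. The case $\eps=0$ contains the theorem of \cite{M1}, and the case $T=S$ answers the question of Cuesta and Wolf for maps between pure states. The main work is to choose the phases, and to dispense with surjectivity, at no cost in the dimension. The final passage to a linear operator adapts Kalton's approach to almost isometries of Euclidean balls \cite{Ka}, which is also the starting point of \cite{Cu}.

We use the following notation. The spaces $H,K$ are complex Hilbert spaces and $\Sigma$ is the unit sphere of $H$. As in \cite{M1}, $\ul x=\{\lam x:|\lam|=1\}$ is the ray of $x$, $\ul H$ is the set of all rays, $\ul x\cdot\ul y=|\la x,y\ra|$ and $(x\ot y)z=\la z,y\ra x$. A \emph{lifting} of $T:\ul H\to\ul K$ is a map $t:H\to K$ with $t(x)\in T\ul x$. The adjoint of a conjugate-linear $U$ is given by $\la Ux,z\ra=\la U^*z,x\ra$. In any complex normed space we put
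\[
d(u,v)=\min_{|\lam|=1}\|u-\lam v\|.
\]
A subset of a unit sphere is \emph{$r$-dense} if every unit vector is within $d$-distance $r$ of one of its elements. The letters $C,c$ denote positive absolute constants which may change from line to line, and the constants in $O(\cdot)$ are absolute.

Here is the main result.

\begin{theorem}
There are absolute constants $\eps_0,C>0$ with the following property. Let $\dim H\ge2$, $0\le\eps\le\eps_0$, and let $T,S:\ul H\to\ul K$ satisfy
\begin{equation}\label{E:hyp}
\bigl|(T\ul x\cdot S\ul y)^2-(\ul x\cdot\ul y)^2\bigr|\le\eps\|x\|^2\|y\|^2\qquad(x,y\in H).
\end{equation}
Suppose that either
\[
\text{\rm(a) }\dim K\le\dim H<\infty,\qquad\text{or}\qquad\text{\rm(b) }\text{one of $T,S$ is surjective.}
\]
Then $T,S$ have liftings $t,s$ for which the following hold.
\begin{itemize}
\item[(i)] Either $|\la t(x),s(y)\ra-\la x,y\ra|\le C\eps\|x\|\|y\|$ for all $x,y\in H$, or the same is true with $\la y,x\ra$ in place of $\la x,y\ra$.
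\item[(ii)] If $\dim H=n<\infty$, there is an invertible linear or conjugate-linear $U:H\to K$ such that, with $V={U^*}^{-1}$,
\[
\|U^{-1}t(x)-x\|,\ \|V^{-1}s(x)-x\|\le(n^{C\eps}-1)\|x\|\qquad(x\in H).
\]
\item[(iii)] If $\eps=0$, then in any dimension $t=U$ and $s={U^*}^{-1}$ for a bounded invertible linear or conjugate-linear $U:H\to K$.
\end{itemize}
Conversely, for all $n\ge2$ and $0<\eps\le1$ there are bijections $T,S$ of $\ul{\C^n}$ satisfying \eqref{E:hyp} for which no choice of $t,s,U$ gives a factor smaller than $n^{\eps/24}-1$ in {\rm(ii)}.
\end{theorem}

\begin{proof}
By symmetry, in case (b) we assume that $T$ is surjective. We work in the space $\ell_\infty(\Omega)$ of bounded functions on $\Omega=H\setminus\{0\}$. We regard $H$ as a subspace of it by the isometric identification $x(y)=\la x,y\ra/\|y\|$. Products, conjugates and moduli of vectors refer to these functions. Choose any liftings $t,s$ and put
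\[
f_x(y)=\la t(x),s(y)\ra/\|y\|,\qquad E=\operatorname{span}\{f_x:x\in H\}.
\]
Then \eqref{E:hyp} gives
\begin{equation}\label{E:fx}
\bigl\||f_x|^2-|x|^2\bigr\|\le\eps\|x\|^2.
\end{equation}
In particular $\dim E\ge2$. For $a,b\in H$ we have
\begin{equation}\label{E:el}
\|a\bar b\|\ge\tfrac12\|a\|\|b\|,\qquad
\bigl\||a|^2-|b|^2\bigr\|\ge\tfrac12\max\{\|a\|,\|b\|\}\,d(a,b).
\end{equation}
Indeed, if $p,q$ are unit vectors and $\la p,q\ra$ is real, evaluation at $p+q$ or $p-q$ gives $\|\re p\bar q\|\ge\frac12$. We may assume that $\la a,b\ra\ge0$. Now apply this, after scaling, to the pairs $a,b$ and $a+b,a-b$.

By a \emph{form} we mean a linear combination of functions $a\bar b$ with $a,b\in H$. We call a subspace $F$ of $\ell_\infty(\Omega)$ \emph{$\delta$-pure} if for every $f\in F$ there is $x\in H$ with $\||f|^2-|x|^2\|\le\delta\|f\|^2$. Below, $\delta$ and $r$ are always smaller than a suitable absolute constant.

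In case (b) the space $E$ is $2\eps$-pure, since each of its elements is a multiple of some $f_x$. Steps 1 and 2 derive (i) from purity, and Steps 3--6 prove purity in case (a).

\step1 \emph{If $F$ is $\delta$-pure and $2\le m=\dim F\le4$, there is a map $A:F\to H$ which is either linear with
\begin{equation}\label{E:loc}
f\bar g=Af\,\ol{Ag}+O(\delta)\|f\|\|g\|\qquad(f,g\in F),
\end{equation}
or conjugate-linear with the same property for $\bar fg$. The two types exclude each other.}

Choose $y_1,\dots,y_m\in\Omega$ at which the modulus of the evaluation determinant of a basis of $F$ is at least half of its supremum. Cramer's rule gives a basis with $f_j(y_k)=\delta_{jk}$ and $\|f_j\|\le2$. Take $x_j\in H$ with $|f_j|^2=|x_j|^2+O(\delta)$. The matrix $(x_j(y_k))$ is close to a diagonal unitary one. Hence there are $z_k\in H$ of norm $O(1)$ with $\la x_j,z_k\ra=\delta_{jk}$.

By polarization, $f_1\bar f_2=q+O(\delta)$ for a form $q$. For $|\tau|\le1$, purity applied to $f_1+\tau f_2$ shows that
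\[
q_\tau=|x_1|^2+\bar\tau q+\tau\bar q+|\tau|^2|x_2|^2
\]
is within $O(\delta)$ of some $|w|^2$ with $w\in H$. Given $y\in\Sigma$, the vector $z=y-\ol{x_1(y)}z_1-\ol{x_2(y)}z_2$ has norm $O(1)$ and is orthogonal to $x_1,x_2$. Polarize the forms and take their $3\times3$ matrices on the vectors $z_1,z_2,z$. In terms of the matrix units and the matrix $Q$ of $q$, the matrix of $q_\tau$ is
\[
E_{11}+\bar\tau Q+\tau Q^*+|\tau|^2E_{22}.
\]
It is within $O(\delta)$ of a matrix of rank at most one. So its $2\times2$ minors are $O(\delta)$ on the unit disc, and their coefficients as polynomials in $\tau,\bar\tau$ are $O(\delta)$ as well.

For $a,b\ne1$, the coefficient of $\bar\tau$ in the minor with rows $1,a$ and columns $1,b$ is $Q_{ab}$. For $a,b\ne2$, the coefficient of $\tau\bar\tau^2$ in the minor with rows $2,a$ and columns $2,b$ is $Q_{ab}$. Thus all entries other than $Q_{12},Q_{21}$ are $O(\delta)$. These two entries do not depend on $y$, and the leading minor gives
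\[
|\tau|^2-|\bar\tau Q_{12}+\tau\ol{Q_{21}}|^2=O(\delta).
\]
Hence $Q_{12}Q_{21}=O(\delta)$ and $|Q_{12}|^2+|Q_{21}|^2=1+O(\delta)$. The same argument works for all $j\ne k$, so
\[
f_j\bar f_k=\theta_{jk}x_j\bar x_k+O(\delta)\quad\text{or}\quad
f_j\bar f_k=\theta_{jk}\bar x_jx_k+O(\delta),\qquad|\theta_{jk}|=1.
\]

For distinct $j,k,l$, the product $(f_j\bar f_k)(f_k\bar f_l)(f_l\bar f_j)$ is nonnegative. Evaluating it at $\sum\bar\omega_iz_i$ with arbitrary $|\omega_i|=1$, we get
\[
\theta_{jk}\theta_{kl}\theta_{lj}(\omega_j/\omega_k)^{\pm1}(\omega_k/\omega_l)^{\pm1}(\omega_l/\omega_j)^{\pm1}=1+O(\delta),
\]
where the signs record the three alternatives. Therefore the signs agree and $\theta_{jk}\theta_{kl}\theta_{lj}=1+O(\delta)$. Change the phases of the $x_j$ so that $\theta_{1j}=1$. Then all $\theta_{jk}$ are $1+O(\delta)$, and $Af_j=x_j$ defines the required map.

If both types occurred, \eqref{E:el} would give $x_1\bar x_2=\lam\bar x_1x_2+O(\delta)$ with $|\lam|=1$. This fails at one of the points $z_1+z_2$, $z_1+iz_2$.

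\step2 \emph{If $E$ is $\delta$-pure with $\delta=C\eps$, then {\rm(i)} holds.}

Any two planes in $E$ lie in a subspace of dimension at most 4. So all subspaces of dimension 2, 3 or 4 have the same type. Composing $t$ and $s$ with an antiunitary operator on $K$ conjugates $E$. We may therefore assume, for the rest of the proof of (i)--(iii), that the type is linear.

Fix a unit vector $h\in E$ and $a\in H$ with $|h|^2=|a|^2+O(\delta)$. If $F$ contains $h$, then by \eqref{E:el} we can multiply its map $A$ by a phase so that $Ah=a+O(\delta)$. Thus for each $f\in E$ we can choose $Rf\in H$ with
\[
f\bar h=(Rf)\bar a+O(\delta)\|f\|.
\]
By \eqref{E:el}, this relation determines $Rf$ up to $O(\delta)\|f\|$. Applying Step 1 to a subspace containing $h,f,g$, we obtain
\[
f\bar g=Rf\,\ol{Rg}+O(\delta)\|f\|\|g\|\qquad(f,g\in E).
\]
For $y\in\Omega$ take $g=f_{y/\|y\|}$. Both $|g(y)|$ and $|(Rg)(y)|$ are $1+O(\delta)$. So there is a unimodular $\beta(y)$, independent of $f$, with $\beta(y)f(y)=(Rf)(y)+O(\delta)\|f\|$. Also, $d(Rf_x,x)=O(\delta)\|x\|$ by \eqref{E:fx} and \eqref{E:el}. After changing the phases of $s$ and $t$, we therefore have
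\begin{equation}\label{E:gap}
\dist(f,H)\le C\eps\|f\|\quad(f\in E),\qquad\|f_x-x\|\le C\eps\|x\|\quad(x\in H).
\end{equation}
The second inequality is (i).

\step3 \emph{Let $Z$ be a complex normed space with $\dim Z=\dim H=n<\infty$. Let $M\ge1$ and $0<r\le c/M^2$. Suppose that $(x_i)$ is a finite $r$-dense family in $\Sigma$ and that the unit vectors $g_i\in Z$ satisfy
\[
d(x_i,x_j)\le4r\ \Rightarrow\ d(g_i,g_j)\le Mr,\qquad d(x_i,x_j)\le M(d(g_i,g_j)+r)
\]
for all $i,j$. Then $(g_i)$ is $CMr$-dense in the unit sphere of $Z$.}

We first show how to average nearby lines. Take functionals $\phi_i$ of norm one with $\phi_i(g_i)=1$. Let $(p_i)$ be probability weights such that the $g_i$ in their support have mutual $d$-distances at most $b\le c$. The operator $P=\sum p_i\phi_i(\cdot)g_i$ is unchanged if $g_i,\phi_i$ are multiplied by conjugate phases. Fix $j$ in the support and arrange that $\|g_i-g_j\|\le b$ there. Then $P=\phi(\cdot)g_j+O(b)$, where $\|\phi\|\le1$ and $\phi(g_j)=1+O(b)$.

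So $P$ is within $O(b)$ of an idempotent of norm at most 2 with range $\C g_j$. The Riesz projection of $P$ for the circle $|\zeta-1|=\frac12$ is then within $O(b)$ of this idempotent. Its range is a line within $O(b)$ of $\C g_j$, and depends continuously on the weights.

View $d$ as a metric on the projective spaces $\mathbb P(H)$ and $\mathbb P(Z)$. Average the $g_i$ with a partition of unity subordinate to the open balls of radius $2r$ about the $x_i$. This gives a continuous map $\Phi:\mathbb P(H)\to W$, where $W\subset\mathbb P(Z)$ is the union of the open balls of radius $CMr$ about the $g_i$. Averaging the $x_i$ with a partition of unity subordinate to the latter balls gives a continuous map $\Psi:W\to\mathbb P(H)$.

The composition $\Psi\Phi$ moves every point by $O(M^2r)$. Hence it is homotopic to the identity along the unique shortest geodesics. It follows that the identity of $H_{2n-2}(\mathbb P(H))=\mathbb Z$ factors through $H_{2n-2}(W)$. A proper open subset of a connected closed manifold has zero top homology, so $W=\mathbb P(Z)$.

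\step4 \emph{Let $a,b$ be linear functionals on $\C^3$ which do not vanish at the basis vectors $e_1,e_2$. Let $f,g,u_1,u_2,u_3$ be functions on $\C^3$ with $|f|=|a|$, $|g|=|b|$, $u_j(e_j)\ne0$ and $u_2(e_1)=0$. Suppose that $P_j=u_j\bar f$ and $Q_j=u_j\bar g$ are homogeneous polynomials of bidegree $(1,1)$ in $z,\bar z$. Then}
\[
|f(e_3)g(e_1)-g(e_3)f(e_1)|=|a(e_3)b(e_1)-b(e_3)a(e_1)|.
\]

We have $P_iQ_j=P_jQ_i$ in the factorial ring $\C[z,\bar z]$. The polynomials $P_1,Q_1$ are nonzero, and $P_1,P_2$ are linearly independent, so $P_1$ does not divide $P_2$. Hence $P_1$ and $Q_1$ have a nonconstant common factor. Factors of bihomogeneous polynomials are bihomogeneous. Therefore $P_1/Q_1$ is a rational function of $z$ alone or of $\bar z$ alone.

Put $(a',b')=(a,b)$ in the first case and $(a',b')=(\bar a,\bar b)$ in the second. Then $P_1b'/(Q_1a')$ is holomorphic or antiholomorphic and has modulus one, so it is a constant $\lam$. This gives $P_jb'=\lam Q_ja'$ for all $j$, whence $\bar fb'=\lam\bar ga'$ at $e_1$ and $e_3$. At each of these points the vectors $(\bar f,\lam\bar g)$ and $(a',b')$ are linearly dependent and have equal length, so they differ by a phase. The two determinants thus have the same modulus.

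\medskip
In Steps 5 and 6 we are in case (a) and $n=\dim H$. We enlarge $E$ inside $\ell_\infty(\Omega)$, if necessary, so that $\dim E=n$.

\step5 \emph{For every small $r>0$ there is $\eps(r)\in(0,r]$, independent of $n$, with the following property. If $\eps\le\eps(r)$, there are $r$-dense sets $N,Y\subset\Sigma$, with $N$ finite, such that}
\begin{equation}\label{E:cont}
\min_{|\lam|=1}\,\sup_Y|f_x-\lam f_w|\le Cr\qquad(x,w\in N,\ d(x,w)\le4r).
\end{equation}

We may assume that $\eps>0$. We begin with two volume estimates. Let either $Z=E$ and $g_x=f_x$, or let $Z$ be the dual $E'$ and $g_x=\ev_x$, the evaluation at $x$. Normalize the volume on $Z$ so that its unit ball $B_Z$ has volume one. In both cases \eqref{E:fx} and \eqref{E:el} give $\frac12\le\|g_x\|\le2$ and
\begin{equation}\label{E:exp}
d(\lam x,\mu w)\le C(d(\lam g_x,\mu g_w)+\eps)
\end{equation}
for $x,w\in\Sigma$ and $\frac12\le|\lam|,|\mu|\le1$. For $x_0\in\Sigma$ put
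\[
G(x_0)=\{\lam g_x:\ x\in\Sigma,\ d(x,x_0)\le r/2,\ \tfrac12\le|\lam|\le1\}.
\]
The first estimate is
\begin{equation}\label{E:vol}
\vol(G(x_0)+\tau B_Z)\ge(cr)^{2n}\qquad(\eps\le\tau\le r).
\end{equation}
To see it, take a maximal subset of $G(x_0)$ which is $\tau$-separated for $d$, say with $m$ elements. The vectors $\lam x$ occurring in the definition of $G(x_0)$ fill a set containing a ball of radius $cr$. By \eqref{E:exp}, this set is covered by $Cm/\tau$ norm balls of radius $C\tau$. Hence $m/\tau\ge(cr/\tau)^{2n}$. Multiplying our $m$ points by at least $c/\tau$ equally spaced phases, we get at least $cm/\tau$ points of $G(x_0)$ which are $\tau$-separated in norm. This proves \eqref{E:vol}.

The second estimate concerns symmetric convex sets $D,D'\subset B_Z$:
\begin{equation}\label{E:cap}
\vol(D\cap D')\ge4^{-2n}\vol D\,\vol D'.
\end{equation}
Indeed, the integral of $\vol(D\cap(D'+z))$ over $z\in2B_Z$ is $\vol D\,\vol D'$, and each $D\cap(D'+z)$ lies in a translate of $2(D\cap D')$.

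We now construct $N$. Take $Z=E$ and $\alpha=\sqrt\eps$, and cover $3B_E$ by $(C/\alpha)^{2n}$ balls of radius $\alpha$. By \eqref{E:vol}, one of them meets $G(x_0)+\eps B_E$ in a set $G_1$ of volume at least $(cr\alpha)^{2n}$. Pick $\lam f_x\in G(x_0)$ within $\eps$ of a point of $G_1$. Each element of $G_1$ can be written as $\lam f_x+3\alpha u$ with $u\in B_E$. Both $|\lam f_x+3\alpha u|^2$ and $|\lam f_x|^2$ are within $O(\alpha^2)$ of a form. Subtracting, we see that $\re(u\ol{\lam f_x})$ is within $C\alpha$ of a form.

The set $D$ of all $u\in B_E$ with this last property is symmetric and convex, and $\vol D\ge(cr)^{2n}$. For a suitable absolute constant $C_1$, the closed convex balanced set
\[
\Gamma_x=\{u\in B_E:\ \dist(u\bar f_x,\text{forms})\le C_1\sqrt\eps\}
\]
contains $D\cap iD$. So $\vol\Gamma_x\ge(cr^2)^{2n}$ by \eqref{E:cap}. Let $x_0$ run over an $r/2$-dense set of at most $(C/r)^{2n}$ points, and let $N$ consist of the resulting points $x$. Then $N$ is $r$-dense.

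Next we construct $Y$. For $x,w\in N$, the set $\Gamma_{xw}=\Gamma_x\cap\Gamma_w$ has volume at least $(cr^4)^{2n}$. By the Blaschke--Santal\'o and Bourgain--Milman inequalities \cite{BM}, the products $|\Gamma||\Gamma^\circ|$ for any two symmetric convex bodies in $\mathbb R^m$ differ by a factor of at most $C^m$. Here $\Gamma^\circ$ is the polar body and $|\cdot|$ is Lebesgue measure. Comparing $\Gamma_{xw}$ with $B_E$, we obtain
\[
B_{E'}\subset\Gamma_{xw}^\circ,\qquad\vol\Gamma_{xw}^\circ\le(Cr^{-4})^{2n}.
\]
Let $\rho=c_1r^{14}$, where $c_1$ is a small absolute constant, and assume that $\eps\le\rho$. We claim that for arbitrary $\phi_{xw}\in E'$, the points $y\in\Sigma$ satisfying
\begin{equation}\label{E:gen}
\ev_y\notin\C\phi_{xw}+\rho\Gamma_{xw}^\circ\qquad\text{for all }x,w\in N
\end{equation}
form an $r$-dense set. Otherwise, with $Z=E'$, some $G(y_0)+\rho B_{E'}$ lies in the union of the sets $(\C\phi_{xw}+2\rho\Gamma_{xw}^\circ)\cap2\Gamma_{xw}^\circ$. Each of these is covered by $C\rho^{-2}$ translates of $3\rho\Gamma_{xw}^\circ$. Since $2n-2\ge n$, \eqref{E:vol} yields
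\[
(cr)^{2n}\le(C/r)^{4n}\rho^{-2}(C\rho r^{-4})^{2n}\le(C\rho^{1/2}r^{-6})^{2n},
\]
which is false for small $c_1$. Let $Y$ be the set defined by \eqref{E:gen} with all $\phi_{xw}=0$.

Fix $x,w\in N$ with $d(x,w)\le4r$, and choose $y_1\in Y$ within $r$ of $x$. By the claim there is $y_2\in\Sigma$ within $r$ of $x$ with $\ev_{y_2}\notin\C\ev_{y_1}+\rho\Gamma_{xw}^\circ$. Let $y_3\in Y$ be arbitrary. The Hahn--Banach theorem gives $u_1,u_2,u_3\in\Gamma_{xw}$ with $|u_j(y_j)|\ge\rho$ and $u_2(y_1)=0$. We assert that if $\eps$ is small enough in terms of $r$ alone, then
\begin{equation}\label{E:det}
|f_x(y_3)f_w(y_1)-f_w(y_3)f_x(y_1)|\le|x(y_3)w(y_1)-w(y_3)x(y_1)|+r.
\end{equation}

If not, take a sequence of counterexamples with $r$ fixed, $\eps\to0$ and arbitrary dimensions. In each of them put $y(z)=\sum\bar z_jy_j$ for $z\in\C^3$. Replace each function $h$ among $x,w,f_x,f_w,u_j$ by $z\mapsto\|y(z)\|h(y(z))$, with value zero where $y(z)=0$. The new functions are $O(\|z\|)$, so they have pointwise limits along a free ultrafilter. Linear functionals and polynomials of bidegree $(1,1)$ form finite dimensional spaces, which are closed under pointwise limits. Since $|x|,|w|\ge\frac12$ at $y_1,y_2$ and $\rho$ is fixed, the limits satisfy all the hypotheses of Step 4. They violate its conclusion, and this proves \eqref{E:det}.

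The right side of \eqref{E:det} is at most $9r$, while $|f_x(y_1)|$ and $|f_w(y_1)|$ are $1+O(r)$. So \eqref{E:cont} follows, with $\lam$ the phase of $f_x(y_1)/f_w(y_1)$.

\step6 \emph{In case {\rm(a)}, the space $E$ is $C\eps$-pure.}

Fix a sufficiently small absolute $r$ and take $\eps_0\le\eps(r)$. Give $E$ the auxiliary norm
\[
\|f\|_*=\max\{\sup\nolimits_Y|f|,\ r\|f\|\},
\]
with associated distance $d_*$. For $x,w\in N$ we have $\|f_x\|_*=1+O(r)$, and \eqref{E:cont} gives $d_*(f_x,f_w)\le Cr$ when $d(x,w)\le4r$. Since $Y$ is $r$-dense and $|x|^2-|w|^2$ is 4-Lipschitz on $\Sigma$, \eqref{E:fx} and \eqref{E:el} give $d(x,w)\le C(d_*(f_x,f_w)+r)$ for all $x,w\in N$.

Apply Step 3 to the normalized $f_x$. Every $f$ with $\|f\|_*=1$ then satisfies $d_*(f,f_x)\le Cr$ for some $x\in N$. The number $\kappa=\max\|f\|/\|f\|_*$ therefore satisfies $\kappa\le2+Cr\kappa$, so $\kappa\le4$. Hence $d(f,f_x)\le Cr$ as well, and $E$ is $Cr$-pure.

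This estimate improves itself. Let $f,g\in E$ have norms in $[\frac12,2]$, with phases chosen so that $\|f-g\|=d(f,g)$. Let $A$ be given by Step 1 on a plane containing them. For either type,
\[
|f|^2-|g|^2=\re\bigl((f+g)\ol{(f-g)}\bigr)=|Af|^2-|Ag|^2+O(r)\,d(f,g).
\]
The map $A$ changes norms by a factor $1+O(r)$, so \eqref{E:el} yields $d(f,g)\le C\||f|^2-|g|^2\|$. In particular,
\[
d(f_x,f_w)\le C(d(x,w)+\eps)\qquad(x,w\in\Sigma).
\]
Together with \eqref{E:exp}, this allows us to apply Step 3 again, in the original norm and with any small $r'>\eps$ in place of $r$. Thus every unit vector of $E$ is within $d$-distance $Cr'$ of some $f_x$ with $x\in\Sigma$. Letting $r'\downarrow\eps$ and using the compactness of $\Sigma$, we see that $E$ is $C\eps$-pure. By Riesz's lemma the $f_x$ span $E$, so no enlargement took place.

\step7 \emph{Proof of {\rm(ii)} and {\rm(iii)}.}

We now have (i) and \eqref{E:gap} in both cases. The formula
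\[
(\iota u)(y)=\la u,s(y)\ra/\|y\|
\]
defines a linear bijection $\iota:K\to E$, and the vectors $t(x)$ span $K$. In case (a) this follows from $\dim E=n\ge\dim K$. In case (b) the kernel of $\iota$ lies in the single ray $T\ul0$ by \eqref{E:fx}, so it is zero. In particular $t(0)=s(0)=0$.

If $\eps=0$, then $E=H$ by \eqref{E:gap}, $\iota t(x)=x$ and $\la\iota u,y\ra=\la u,s(y)\ra$. The last identity shows that $\iota$ has closed graph and that $s=\iota^*$. This is (iii) with $U=\iota^{-1}$.

Let $\dim H=n<\infty$, and let $\delta=C\eps$ be the constant in \eqref{E:gap}. If a finite dimensional subspace of a normed space has smaller dimension than another subspace, the latter contains a unit vector at distance one from the former \cite[Lemma IV.2.3]{Kato}. So $\dim E=n$ in both cases.

For $f\in E$, let $Rf$ now be the element of least norm in the nonempty compact convex set $\{x\in H:\|x-f\|\le\delta\|f\|\}$. The map $R$ is Borel and homogeneous. For $f,g\in E$ we have
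\begin{gather*}
\|R(f+g)-Rf-Rg\|\le2\delta(\|f\|+\|g\|),\\
\tfrac12(\|f+g\|^2+\|f-g\|^2)=(1+O(\delta))(\|f\|^2+\|g\|^2),
\end{gather*}
the latter by comparison with $Rf\pm Rg$. Given $u_1,\dots,u_m\in E$ and independent standard complex Gaussian variables $\gamma_j$, put
\[
\xi=\sum\gamma_ju_j,\qquad\eta=\sum\gamma_jRu_j,\qquad\sigma^2=\sum\|u_j\|^2.
\]
We claim that, with $L=n^{C\eps}\ge1+\delta$,
\begin{equation}\label{E:gauss}
L^{-1}\sigma\le\|\xi\|_{L^2}\le L\sigma,\qquad\|R\xi-\eta\|_{L^2}\le(L-1)\sigma.
\end{equation}

For $m\le2^k$ these inequalities hold with $q^k$ in place of $L$, where $q=1+C\delta$. This is clear for $k=0$. For the inductive step, split the sums into independent halves $\xi',\eta'$ and $\xi'',\eta''$. The approximate parallelogram law and symmetry give the bounds for $\xi$. The variables $R\xi'-\eta'$ and $R\xi''-\eta''$ are independent, centred and $H$-valued, hence orthogonal in $L^2$. Consequently
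\[
\|R\xi-\eta\|_{L^2}\le(q^{k-1}-1)\sigma+3\delta q^{k-1}\sigma\le(q^k-1)\sigma.
\]
To bound $m$ we argue as in \cite[Lemma 6.1]{FLM}. The law of $(\xi,\eta)$ is determined by its Hermitian covariance matrix of order $2n$. By Carath\'eodory's theorem for cones, the same matrix and the same $\sigma^2$ arise from at most $4n^2+1$ multiples of the $u_j$. So $k=O(\log n)$ suffices, and \eqref{E:gauss} follows.

Since $(\xi,\eta)$ is complex Gaussian, the conditional expectation of $\eta$ given $\xi$ equals $A\xi$ for a linear $A:E\to H$. It is the best $L^2$ approximation to $\eta$ by a function of $\xi$, so
\[
\sum\|Ru_j-Au_j\|^2=\|\eta-A\xi\|_{L^2}^2\le\|\eta-R\xi\|_{L^2}^2\le(L-1)^2\sigma^2.
\]
Thus, for unit vectors $v_1,\dots,v_m$ spanning $E$ and any probability weights $p_j$, some $A$ satisfies $\sum p_j\|Rv_j-Av_j\|^2\le(L-1)^2$. By the minimax theorem, the compact set of those $A$ with $\max_j\|Rv_j-Av_j\|\le L-1$ is nonempty. By the finite intersection property one $A$ works for all unit vectors. It satisfies
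\[
\|Af-f\|\le2(L-1)\|f\|\qquad(f\in E).
\]
If $L\le5/4$, then $A$ is invertible and
\begin{equation}\label{E:A}
\|Af-f\|\le C(L-1)\|f\|,\qquad\|A^{-1}x-x\|\le C(L-1)\|x\|
\end{equation}
for $f\in E$ and $x\in H$. If $L>5/4$, we use Kwapie\'n's theorem \cite{Kw}: up to an absolute factor, the Banach--Mazur distance of a space from a Hilbert space is at most the product of its Gaussian type 2 and cotype 2 constants. By \eqref{E:gauss} both constants of $E$ are at most $L$. So there is $A:E\to H$ with $\|A\|,\|A^{-1}\|\le CL$, and \eqref{E:A} holds again.

Put $U=(A\iota)^{-1}$. Then
\[
U^{-1}t(x)=Af_x,\qquad\la x,U^*s(y)-y\ra=\|y\|\,(A^{-1}x-x)(y).
\]
By \eqref{E:gap} and \eqref{E:A}, both errors in (ii) are at most $C(L-1)\|x\|\le(L^C-1)\|x\|$, as required.

\step8 \emph{Optimality.}

We use the Mazur maps, which serve a similar purpose in \cite{KO}. For a complex $\zeta$ with $|\zeta|\le\frac12$ and a unit vector $x\in\C^n$, put $(M_\zeta x)_j=x_j|x_j|^\zeta$, with value zero if $x_j=0$. Extend $M_\zeta$ by positive homogeneity. It induces a bijection of the rays. Since $|e^{\zeta v}-1|\le|\zeta|e^{|v|}$ for real $v$, all unit vectors satisfy
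\[
|\la M_\zeta x,M_{-\bar\zeta}y\ra-\la x,y\ra|\le|\zeta|\sum_j\max\{|x_j|,|y_j|\}^2\le2|\zeta|.
\]
Hence the pair induced by $M_\zeta,M_{-\bar\zeta}$ satisfies \eqref{E:hyp} with error $6|\zeta|$.

Take $\zeta=\eps/6$ and $p=2/(1+\zeta)$. The two maps send $\Sigma$ onto the unit spheres of $\ell_p^n$ and of its dual. If (ii) holds with a factor $b$, then $\|U^{-1}u\|_2\le(1+b)\|u\|_p$ and, by duality, $\|Ux\|_p\le(1+b)\|x\|_2$. Averaging over the signs, we get
\[
n^{1+\zeta}=\Bigl\|\sum\pm e_j\Bigr\|_p^2\le(1+b)^2\sum\|U^{-1}e_j\|_2^2\le(1+b)^4n.
\]
Thus $b\ge n^{\eps/24}-1$.
\end{proof}

We first apply the theorem to the indefinite inner product given by an invertible operator $A$, for which we write $\ul x\cdot_A\ul y=|\la Ax,y\ra|$. The case $\eps=0$ extends the two corollaries of \cite{M1}.

\begin{corollary}\label{C:ind}
Let $\dim H\ge2$, let $A$ be a bounded invertible linear operator on $H$, and let $T:\ul H\to\ul H$ satisfy
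\[
\bigl|(T\ul x\cdot_AT\ul y)^2-(\ul x\cdot_A\ul y)^2\bigr|\le\eps\|x\|^2\|y\|^2\qquad(x,y\in H).
\]
There is a constant $C_A$, depending only on $\|A\|$ and $\|A^{-1}\|$, with the following property. Suppose that either $\dim H=n<\infty$ and $\eta=C_A\eps\log n\le1$, or $T$ is surjective and $\eps=\eta=0$. Then there are a lifting $t$, a bounded invertible linear or conjugate-linear $U$ on $H$, and a scalar $\theta$ of modulus one such that
\[
\|U^*AU-\theta A\|\le\eta,\qquad\|U^{-1}t(x)-x\|\le\eta\|x\|\quad(x\in H).
\]
If $A$ is self-adjoint, we can arrange that $U^*AU=\pm A$.
\end{corollary}

\begin{proof}
In this proof the implied constants may depend on $\|A\|$ and $\|A^{-1}\|$. Put $\kappa=\eta/C_A$, which is small if $C_A$ is large. The transformations $T$ and $S=A^*T{A^*}^{-1}$ satisfy \eqref{E:hyp} with error $\eps\|A^{-1}\|^2$. Take $t,s,U$ from the theorem and put $B=U^*AU$, a linear operator.

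For $x\in\Sigma$ we have $t(x)=U(x+O(\kappa))$ and $U^*s(A^*x)=A^*x+O(\kappa)$. The vectors $s(A^*x)$ and $A^*t(x)$ differ by a phase. Hence
\[
d\bigl(B^*(x+O(\kappa)),A^*x\bigr)=O(\kappa).
\]
It follows first that $\|B\|=O(1)$, and then that $D={A^*}^{-1}B^*$ satisfies $Dx=\lam_xx+O(\kappa)$ with $|\lam_x|=1$. Fix $e\in\Sigma$. For unit vectors $x\perp e$, comparison at $e$, $x$ and $(e+x)/\sqrt2$ gives $\lam_x=\lam_e+O(\kappa)$. So $D=\lam_eI+O(\kappa)$, and $B=\theta A+O(\kappa)$ with $\theta=\bar\lam_e$.

If $A$ is self-adjoint, so is $B$, and thus $\theta=\pm1+O(\kappa)$. With this sign, $D_0=\pm D=I+O(\kappa)$ and $AD_0=D_0^*A$. Define $D_0^{-1/2}$ by the binomial series. Then $U_0=UD_0^{-1/2}$ satisfies $U_0^*AU_0=\pm A$ and $U_0^{-1}t(x)=x+O(\kappa)\|x\|$.
\end{proof}

For $A=I$ we obtain the order of stability of the classical theorem. The lower bound comes from the spiral map used in \cite{Ma,CW}. The upper bound closes the gap left in \cite{CW,Cu}.

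\begin{corollary}
Let $n\ge2$ and $0<\eps\le1$. If $\phi$ maps the set of rank-one projections on $\C^n$ into itself and
\[
|\tr\phi(P)\phi(Q)-\tr PQ|\le\eps\qquad\text{for all }P,Q,
\]
then there is a unitary or antiunitary $U$ such that, in the trace norm,
\[
\sup_P\|\phi(P)-UPU^*\|_1\le C\min\{1,\eps\log n\}.
\]
Conversely, some such $\phi$ has uniform distance at least $c\min\{1,\eps\log n\}$, in the operator norm, from every linear map on matrices.
\end{corollary}

\begin{proof}
The upper bound is trivial if $\eps\log n\ge c$. Otherwise, extend the transformation of unit rays given by $\phi$ homogeneously and apply Corollary~\ref{C:ind} with $A=I$. The sign must be positive.

For the lower bound with $n=2$, let $\phi$ move one projection $P_0$ by $\eps$ in norm and fix all the others. Since $P_0=P_1+P_2-P_3$ for three other rank-one projections, every linear map makes an error of at least $\eps/4$.

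For $n\ge3$, let $\phi$ be induced by the map $M_{i\sigma}$ of Step 8, where $\sigma=\min\{\eps/6,1/\log n\}$. For a unit vector $v\perp e_1$, put $x=(e_1+\omega v)/\sqrt2$ and average $\la\phi(x\ot x)e_1,\omega v\ra$ over $|\omega|=1$. The result is $\frac12$ on the standard basis of $e_1^\perp$, and $\frac12(n-1)^{-i\sigma/2}$ on its Fourier basis. For a linear map $\Lambda$ in place of $\phi$ the result is $\frac12\la\Lambda(v\ot e_1)e_1,v\ra$, whose mean over an orthonormal basis of $e_1^\perp$ does not depend on the basis. So the distance is at least $\frac14|1-(n-1)^{-i\sigma/2}|\ge c\sigma\log n$.
\end{proof}

\begin{remark}
The alternative (a) or (b) cannot be omitted, even for $\eps=0$ and a single extra dimension. Let $K=H\oplus\C$ and fix $e\in\Sigma$. Let $T$ and $S$ be induced by $x\mapsto(x,0)$, except that they send $\ul e$ to the rays of $(e,\sqrt2)$ and $(e,-\sqrt2)$, respectively. Then \eqref{E:hyp} holds with $\eps=0$. If $x\notin\ul e$ is not orthogonal to $e$, the quotient
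\[
\frac{\la t(e),s(e)\ra\la t(x),s(x)\ra}{\la t(e),s(x)\ra\la t(x),s(e)\ra}
\]
is negative for all liftings, whereas (i) would make it positive. In infinite dimension $K$ is unitarily isomorphic to $H$, so surjectivity cannot be dropped there even for transformations of $\ul H$ into itself.
\end{remark}

\end{document}
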